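# Small Models for the Adjacent Fragment: a Direct Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk, Kojelis and Pratt-Hartmann showed that, for $k\ge 3$, every satisfiable formula in the $k$-variable adjacent fragment of equality-free first-order logic has a model of $(k-2)$-fold exponential size. Satisfiability is therefore in $(k-2)$-NExpTime, and is Tower-complete when $k$ is unbounded. We give a short, self-contained proof of these upper bounds. A single filtration-like construction turns any model into a small one, with no normal form, no elimination of variables and no separate treatment of $k=3$. We also prove the required combinatorics of words, obtaining a brief proof that primitive generators are unique.

**Keywords:** decidability, satisfiability, finite model property, variable-ordered logics.

## 1 Introduction

One route to decidable fragments of first-order logic, going back to Quine, is to constrain the order in which variables are passed to predicates. Suppose that the quantifier at nesting depth $j$ always binds $x_j$. In the *fluted fragment* $\mathcal{FL}$, the arguments of an atom at depth $j$ must form a suffix of $x_1\cdots x_j$. The *adjacent fragment* $\mathcal{AF}$ of Bednarczyk, Kojelis and Pratt-Hartmann [2] asks only that consecutive arguments have equal or consecutive indices. It thus admits $p(x_2x_1x_2x_2x_3)$ and excludes $q(x_1x_3)$. The main theorem of [2] bounds the size of models of its $k$-variable subfragment $\mathcal{AF}^k$, for $k\geq 3$, by a tower of $k-2$ exponentials.

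The proof in [2] follows the plan used for $\mathcal{FL}$ in [9]. A formula is put into normal form, and its variables are eliminated one at a time, each at the cost of exponentially many new predicates. The three-variable case is settled by a second model construction, based on connector-types and certificates. Both constructions rely on Pratt-Hartmann's theorem that a word has only one *primitive generator* up to reversal, which is proved in [8] by a long case analysis. The journal version [3] also invokes a second theorem of [8], describing the different ways in which a word can arise from its generator. That version admits equality, but proves a bound one exponential higher, and leaves the sharper equality-free bound to the reader.

We work directly with a model $\mathfrak A$ of the given formula. We specify a small set $B$, attach to words $w$ over $B$ tuples $h(w)$ over $A$, and let $w$ satisfy a predicate exactly when $h(w)$ does. Two observations drive the proof. First, a map on primitive words that preserves reversal and palindromic factors extends consistently to all the words they generate (Theorem 3). This one statement replaces both theorems of [8]. Second, two tuples $a\bar c$ and $\bar ca'$ can always be merged into $a\bar ca'$ inside $\mathfrak A$. We therefore never need to check that a type is consistent.

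Several ingredients are borrowed. Treating primitive words in order of length comes from [2], as does saving an exponential by keeping only a few elements for each type of pair (see also [9]). The contractions of Section 3 appear in [8] and, for edge-labelled paths, in the work of Aslam and Rivest [1]. Our induction resembles that of [8], but where [8] selects a shortest leg of two given walks, we select a shortest contractible interval of the generated word. This is the order of contraction in Raghavan's algorithm [10], and it is what removes the case analysis. Witnesses are kept apart by a tournament of Erdős [6]; Fiuk, Kieroński and Michielini [7] use such tournaments for the same purpose in Maslov's class $\overline{\mathrm K}$. Filtration [4] and back-and-forth equivalences [5] are classical. The only result we use without proof is the lower bound for $\mathcal{FL}$, which [2] also imports.

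## 2 Preliminaries

We identify tuples with words and let $[i,j]=\{i,\dots,j\}$. For $u=u_1\cdots u_j$, we write $u^{-1}$ for its reversal and $u[i,i']$ for the factor $u_i\cdots u_{i'}$. Given $f\colon[1,m]\to[1,j]$, put $u^f=u_{f(1)}\cdots u_{f(m)}$. Let $f^+$ extend $f$ by $m+1\mapsto j+1$, so that $(ub)^{f^+}=u^fb$. Call $f$ *adjacent* if its consecutive values differ by at most 1, and a *walk on $u$* if it is also surjective. We refer to the arguments of a walk as *times*. Reversal is a walk, and walks are closed under composition.

Signatures are relational, and formulas do not contain equality. The sets $\mathcal{AF}^{[j]}$, for $j\ge0$, are the least sets such that:

1. $p(x_{f(1)}\cdots x_{f(m)})\in\mathcal{AF}^{[j]}$ for each predicate $p$ of arity $m\geq 0$ and each adjacent $f\colon[1,m]\to[1,j]$;
2. Boolean combinations of members of $\mathcal{AF}^{[j]}$ belong to $\mathcal{AF}^{[j]}$;
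3. $\exists x_{j+1}\psi$ and $\forall x_{j+1}\psi$ belong to $\mathcal{AF}^{[j]}$ whenever $\psi\in\mathcal{AF}^{[j+1]}$.

Their union is $\mathcal{AF}$, and $\mathcal{AF}^k$ consists of its formulas that use only $x_1,\dots,x_k$. We write $\|\varphi\|$ for the length of $\varphi$, and set $\mathfrak t(0,n)=n$ and $\mathfrak t(d+1,n)=2^{\mathfrak t(d,n)}$.

In a *tournament*, exactly one of any two distinct vertices *beats* the other, and no vertex beats itself. The appendix recalls the short proof of the following fact from [6].

**Lemma 1.** *For each $k\ge1$ there is a tournament on $8^k$ vertices in which, for every set of at most $k$ vertices, some vertex beats all its members.*

## 3 Primitive generators and folds

A word $u$ *generates* the words $u^f$, where $f$ is a walk on $u$. A word with no shorter generator is *primitive*. Since walks compose, a shortest generator of any word is primitive.

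**Lemma 2.** *Let $u$ be a word and $b$ a letter such that $ub$ is not primitive. Then one of the following holds.*

1. *$ub=v^g$, where $|v|\le|u|$, and both $g$ and its restriction to $[1,|u|]$ are walks on $v$.*
2. *$u=v^f$, where $1\le|v|<|u|$, $f$ is a walk on $v$, and $f^+$ is a walk on $vb$.*

*If $b$ does not occur in $u$, the second alternative holds.*

*Proof.* Write $ub=z^g$ with $g$ a walk and $|z|\le|u|$, and let $f$ be the restriction of $g$ to $[1,|u|]$. If $f$ is surjective, the first alternative holds, and $b$ occurs in $u=z^f$. Otherwise, the image of $f$ is an interval omitting only $g(|u|+1)$, so this position is an end of $z$. After reversing $z$ if necessary, $z=vb$ and $g=f^+$. ∎

Let $w$ have length $m$, and call a position $p$ *inner* if $1<p<m$. A *fold* of $w$, of *width* $r\ge1$, is an interval $[i,i+r]\subsetneq[1,m]$ each of whose inner endpoints is the centre of a palindromic factor of length $2r+1$. The *contraction* of $w$ at this fold is obtained as follows.

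- If $i=1$, delete the first $r$ letters. If $i+r=m$, delete the last $r$ letters.
- Otherwise $w[i-r,i+2r]$ has the form $a\,z\,b\,z^{-1}a\,z\,b$, with $a,b$ letters. Replace it by $a\,z\,b$, that is, delete its first $2r$ letters.

For example, $babcd$ has the fold $[1,2]$ and $abcbcd$ has the fold $[3,4]$. Both contract to $abcd$.

A word is generated from its contraction by a walk that changes direction at the inner endpoints of the fold and depends only on $m$, $i$ and $r$. Hence a primitive word has no fold. Clearly it has no factor $aa$ either. It follows that *a primitive word has no palindromic prefix or suffix of length greater than 1*.

Fix alphabets $A$ and $B$. Let $W_j$ be the set of words over $B$ having a generator of length at most $j$. Say that $\bar a\in A^*$ *respects* $u\in B^*$ if $|\bar a|=|u|$ and $\bar a[i,i']$ is a palindrome whenever $u[i,i']$ is.

**Theorem 3.** *Suppose $h$ assigns to each primitive $u\in B^*$ of length at most $j$ a word $h(u)\in A^*$ respecting $u$, with $h(u^{-1})=h(u)^{-1}$. Then $h$ has a unique length-preserving extension to $W_j$ such that $h(w^f)=h(w)^f$ for all $w\in W_j$ and all walks $f$ on $w$.*

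*Proof.* We are forced to put $h(u^f)=h(u)^f$ for primitive $u$. As walks compose, this has the required property provided it is well defined. So let $w=u^f=v^g$, where $u,v$ are primitive of length at most $j$, and $f,g$ are walks. We prove $h(u)^f=h(v)^g$ by induction on $m=|w|$.

Suppose $w_t=w_{t+1}$ for some $t$. As $u$ and $v$ have no factor $aa$, we have $f(t)=f(t+1)$ and $g(t)=g(t+1)$. Delete time $t+1$ from both walks, apply the inductive hypothesis, and double the $t$-th letter.

We may therefore assume that neither walk pauses. A *turn* of a walk is an inner time at which it changes direction. The turns cut $[1,m]$ into closed intervals called *legs*. If neither walk turns, then $u,v\in\{w,w^{-1}\}$, and both sides equal $h(w)$. Otherwise $w$ has a fold, namely a shortest leg of a walk that turns. Let $I=[i,i+r]$ have least width among **all** folds of $w$.

*Claim. $I$ is a fold of $h(u)^f$, and there is a walk $f'$ on $u$ such that $u^{f'}$ and $h(u)^{f'}$ are the contractions at $I$ of $u^f$ and $h(u)^f$.*

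The claim applies equally to $v$ and $g$, giving a walk $g'$ with $u^{f'}=v^{g'}$. By induction $h(u)^{f'}=h(v)^{g'}$, and undoing the contraction yields $h(u)^f=h(v)^g$.

It remains to prove the claim. By minimality, every leg of $f$ has width at least $r$. So each turn of $f$ is the centre of a palindromic factor of $w$ of length $2r+1$. A turn at distance $d$ from an endpoint of $I$, with $0<d<r$, would then form a fold of width $d$ with that endpoint. Hence there is no such turn, and:

> for each inner endpoint $p$ of $I$, the walk $f$ is monotone on $[p-r,p]$ and on $[p,p+r]$.

If $f$ turns at $p$, it is symmetric on $[p-r,p+r]$. If not, it runs straight across a palindromic factor of $u$, and the corresponding factor of $h(u)$ is a palindrome too. Either way $h(u)^f$ is palindromic on $[p-r,p+r]$. So $I$ is a fold of $h(u)^f$.

If both endpoints of $I$ are inner, then $f$ turns at one of them, since otherwise $f(I)$ would be a fold of $u$. The claim is invariant under reversing time. We may thus assume that $i+r$ is inner, and that either $i=1$ or $f$ turns at $i$. Obtain $f'$ from $f$ by deleting all times $t$ with $i-r\le t<i+r$. This performs both contractions. Also $f'$ is adjacent, because $i=1$ or $f(i-r)=f(i+r)$.

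For surjectivity, it suffices that $f'$ still visits both ends of $u$. The walk $f$ can visit an end only at a turn or at time $1$ or $m$. So the only deleted times that matter are $i$ and, when $i>1$, $i-r$. The value $f(i-r)=f(i+r)$ survives. If $f$ turns at $i+r$, so does the value $f(i)=f(i+2r)$. If it does not, then $f(i)$ is an endpoint of a palindromic factor of $u$ of length $2r+1$. That factor is neither a prefix nor a suffix, so $f(i)$ is not an end of $u$. ∎

The uniqueness theorem of [8] is a special case. Let every letter of $h(u)$ be the set $\{u,u^{-1}\}$. For primitive $u$ and $v$, an equation $u^f=v^g$ then forces $v\in\{u,u^{-1}\}$.

## 4 Upper bounds by filtration

Fix $k\ge3$, a sentence $\varphi\in\mathcal{AF}^{[0]}\cap\mathcal{AF}^k$, and a model $\mathfrak A\models\varphi$ with domain $A$. Let $\Phi$ consist of the subformulas of $\varphi$ together with the auxiliary formula $x_1=x_2$. Put $M=|\Phi|\,k^k$.

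For $\bar c,\bar d\in A^j$, write $\bar c\equiv_0\bar d$ if the two tuples give the same truth value in $\mathfrak A$ to every $\psi\in\Phi$, under every assignment of positions in $[1,j]$ to the free variables of $\psi$. In particular, $\equiv_0$ preserves being a palindrome. Write $\bar c\equiv_{r+1}\bar d$ if the sets $\{\bar ca: a\in A\}$ and $\{\bar da: a\in A\}$ meet the same $\equiv_r$-classes. On tuples of length $j\le k$, let
$$\equiv\quad\text{denote}\quad\equiv_{\max(k-1-j,\,0)}.$$

**Lemma 4.** *The following hold.*

- **(E1)** *If $\bar c\equiv\bar d$ have length $j$ and $f\colon[1,m]\to[1,j]$ is any function, then $\bar c^f\equiv_0\bar d^f$. If $j\le m\le k$, then $\bar c^f\equiv\bar d^f$.*
- **(E2)** *If $\bar c\equiv\bar d$ have length at most $k-2$, then for each $a\in A$ there is $a'\in A$ with $\bar ca\equiv\bar da'$ and $a\bar c\equiv a'\bar d$.*
- **(E3)** *For $2\le j\le k$, the relation $\equiv$ has at most $\mathfrak t(k-2,M)$ classes on $A^j$.*

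*Proof.* The operation $\cdot^f$ preserves $\equiv_0$ by definition. It preserves each $\equiv_r$ by induction, since $\bar c^fa=(\bar ca)^{f^+}$. Deleting the last entry is such an operation, so $\equiv_{r+1}$ refines $\equiv_r$. This gives (E1). The first equivalence in (E2) is the definition, and the second follows by (E1). For (E3), there are at most $2^M$ classes at lengths $k$ and $k-1$, and each further decrease in length costs at most one exponential. ∎

Say that $\bar a$ is a *right extension* of $\bar c$ if $\bar a\equiv\bar da$ for some $\bar d\equiv\bar c$ and some $a\in A$. Define *left extensions* likewise, using $a\bar d$. By (E2), when $|\bar c|\le k-2$, we may take $\bar d$ to be any tuple we please in the class of $\bar c$.

Let $R_j$ be a set of representatives for $\equiv$ on $A^j$, and let $J$ be the tournament of Lemma 1. The domain of the small model will be
$$B=J\times R_2\times\cdots\times R_k .$$
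Write $\rho_j(b)$ for the $R_j$-component of $b$. We think of it as the value that $b$ requests for words of length $j$ ending in $b$. Say that $b$ *beats* $b'$ if this holds of their $J$-components.

Suppose that a length-preserving map $h$ into $A^*$ is defined on $B^{j-1}$, where $1\le j\le k$. A tuple $\bar a\in A^j$ *fits* $w\in B^j$ if it is a right extension of $h(w[1,j-1])$ and a left extension of $h(w[2,j])$. This depends only on the $\equiv$-class of $\bar a$.

**Lemma 5.** *There is a length-preserving map $h\colon W_k\to A^*$ such that $h(b)$ is the last entry of $\rho_2(b)$ for each $b\in B$, and:*

- **(H1)** *$h(w^f)=h(w)^f$ for every $w\in W_k$ and every walk $f$ on $w$;*
- **(H2)** *$h(w)$ fits $w$ whenever $1\le|w|\le k$;*
- **(H3)** *if $w=b_1\cdots b_j$ is primitive, $2\le j\le k$, $b_j$ beats $b_1$, and $\rho_j(b_j)$ fits $w$, then $h(w)=\rho_j(b_j)$.*

*Proof.* We define $h$ on $W_j$ by induction on $j$. For $j=1$, the values on letters are prescribed and fit trivially, and Theorem 3 extends them to $W_1$.

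Let $j\ge2$. If $\bar a$ fits $w\in B^j$, then $\bar a^{-1}$ fits $w^{-1}$, by (E1) and (H1). Moreover,
$$\bar a[i,i']\equiv_0h(w[i,i'])\qquad\text{for every }[i,i']\subsetneq[1,j].\tag{1}$$
For the two longest such intervals, this follows from the definition of fitting and (E1). For the others, repeat the argument using (H2) for shorter words.

**Primitive words.** Every word $w=bvb'$ of length $j$, with $b,b'\in B$, is fitted by some tuple. Indeed $|v|\le k-2$, so (H2) and (E2) give $a,a'\in A$ with
$$h(bv)\equiv a\,h(v)\qquad\text{and}\qquad h(vb')\equiv h(v)\,a'.$$
Then $a\,h(v)\,a'$ fits $w$.

The primitive words of length $j$ fall into pairs $w\ne w^{-1}$. Since beating is asymmetric, (H3) prescribes a value for at most one word in each pair. Use that value if there is one, and otherwise give one of the two words any fitting value. Give the other word the reversed value.

These values respect their words. For a palindromic factor $w[i,i']$ is proper, its image under $h$ is a palindrome by (H1), and hence so is $h(w)[i,i']$ by (1). Theorem 3 now extends $h$ to $W_j$ so that (H1) holds. By uniqueness, the values on $W_{j-1}$ are unchanged.

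**Non-primitive words.** We must check (H2) for each non-primitive word $ub$ of length $j$. These words are closed under reversal, so it suffices to show that $h(ub)$ is a right extension of $h(u)$. Apply Lemma 2. In the first alternative, $h(u)$ is a prefix of $h(ub)=h(v)^g$, by (H1). In the second, (H2) for the shorter word $vb$ gives $h(vb)\equiv\bar da$ with $\bar d\equiv h(v)$. By (H1) and (E1),
$$h(ub)=h(vb)^{f^+}\equiv\bar d^fa\qquad\text{and}\qquad\bar d^f\equiv h(v)^f=h(u).$$
This completes the induction. ∎

Fix such a map $h$. The next lemma shows that it provides enough witnesses.

**Lemma 6.** *For every $u\in B^j$ with $1\le j<k$, there is $\bar c\equiv h(u)$ such that, for each $a\in A$, some $b\in B$ satisfies $h(ub)\equiv\bar ca$.*

*Proof.* We show more, by induction on $j$. Given $a$, we prescribe the components $\rho_2(b),\dots,\rho_{j+1}(b)$ so that *every* $b$ having these components and beating all letters of $u$ will do. Such a $b$ exists by Lemma 1, and it does not occur in $u$.

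If $j=1$, take $\bar c=h(u)$ and prescribe $\rho_2(b)\equiv\bar ca$. Then $\rho_2(b)$ is a right extension of $h(u)$ and a left extension of its own last entry $h(b)$. So it fits the primitive word $ub$, and (H3) applies.

Let $j\ge2$, and suppose first that $ub$ is non-primitive for some $b$ not occurring in $u$. Lemma 2 gives $u=v^f$, where $v$ is shorter than $u$ and has the same letters, and $f,f^+$ are walks. Let $\bar d\equiv h(v)$ be given by the inductive hypothesis, and put $\bar c=\bar d^f$. Then $\bar c\equiv h(v)^f=h(u)$. Given $a$, prescribe the components required for $v$ and $a$, and the remaining ones arbitrarily. Then
$$h(ub)=h(vb)^{f^+}\equiv(\bar da)^{f^+}=\bar ca.$$

Otherwise $ub$ is primitive for every $b$ not occurring in $u$. Put $v=u[2,j]$, and again let $\bar d\equiv h(v)$ be given by the inductive hypothesis. Since $|v|\le k-2$, (H2) and (E2) give $h(u)\equiv a_0\bar d$ for some $a_0\in A$. Put $\bar c=a_0\bar d$. Given $a$, prescribe $\rho_2(b),\dots,\rho_j(b)$ so that $h(vb)\equiv\bar da$, and prescribe $\rho_{j+1}(b)\equiv\bar ca$. The tuple $\bar ca=a_0\bar da$ fits $ub$, and hence so does $\rho_{j+1}(b)$. By (H3), $h(ub)\equiv\bar ca$. ∎

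Define a structure $\mathfrak B$ with domain $B$ by setting, for each predicate $p$,
$$p^{\mathfrak B}=\{w\in W_k : h(w)\in p^{\mathfrak A}\}.$$

**Lemma 7.** *Let $\psi$ be a subformula occurring in $\varphi$ under exactly $j$ quantifiers, and let $u\in B^j$. Then $\mathfrak B\models\psi[u]$ if and only if $\mathfrak A\models\psi[h(u)]$. In particular, $\mathfrak B\models\varphi$.*

*Proof.* We use induction on $\psi$. Proposition letters and Boolean connectives are immediate.

Let $\psi=p(x_{f(1)}\cdots x_{f(m)})$ with $m\ge1$. As $f$ is adjacent, its image is an interval $[i,i']$. So $u^f=v^g$, where $v=u[i,i']$ and $g(t)=f(t)-i+1$ is a walk on $v$. By (H1), $\mathfrak B\models\psi[u]$ if and only if $h(v)^g\in p^{\mathfrak A}$. Now $h(v)\equiv_0h(u)[i,i']$, by (1) or because $v=u$. Since $\psi\in\Phi$, the last condition is therefore equivalent to $(h(u)[i,i'])^g\in p^{\mathfrak A}$, that is, to $\mathfrak A\models\psi[h(u)]$.

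Let $\psi=\exists x_{j+1}\chi$, so that $j<k$. If $\mathfrak B\models\chi[ub]$, then $\mathfrak A\models\chi[h(ub)]$, so the length-$j$ prefix of $h(ub)$ satisfies $\psi$. By (H2) and (E1), this prefix is $\equiv_0$-equivalent to $h(u)$. As $\psi\in\Phi$, we obtain $\mathfrak A\models\psi[h(u)]$.

Conversely, suppose $\mathfrak A\models\psi[h(u)]$. If $j\ge1$, the tuple $\bar c$ of Lemma 6 also satisfies $\psi$. Choose $a$ with $\mathfrak A\models\chi[\bar ca]$, and then $b$ with $h(ub)\equiv\bar ca$. If $j=0$, choose $a$ with $\mathfrak A\models\chi[a]$, and then $b$ with $\rho_2(b)\equiv aa$, so that $h(b)\equiv_0a$. In both cases $\mathfrak A\models\chi[h(ub)]$, whence $\mathfrak B\models\chi[ub]$.

For the universal quantifier, apply the same argument to $\neg\psi$ and $\neg\chi$. ∎

**Theorem 8.** *For each fixed $k\ge3$, every satisfiable $\mathcal{AF}^k$-formula $\varphi$ has a model of size at most $\mathfrak t(k-2,O(\|\varphi\|))$. Consequently, satisfiability and finite satisfiability for $\mathcal{AF}^k$ coincide and are in $(k-2)$-NExpTime. Satisfiability for $\mathcal{AF}$ is Tower-complete.*

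*Proof.* After prefixing at most $k$ existential quantifiers, we may assume $\varphi\in\mathcal{AF}^{[0]}$. Lemma 7 gives a model with domain $B$. An easy induction on $d$ shows that $\mathfrak t(d,n)^c\le\mathfrak t(d,cn)$ for positive integers $c,d,n$. Since $8^k\le2^M$, (E3) yields
$$|B|\;\le\;8^k\,\mathfrak t(k-2,M)^{k-1}\;\le\;\mathfrak t(k-2,M)^k\;\le\;\mathfrak t\big(k-2,\;k^{k+1}|\Phi|\big).$$
For fixed $k$, this is the stated bound.

To decide satisfiability, guess a structure of size $N$ within this bound and evaluate $\varphi$ in it. This takes time $(N+1)^{O(\|\varphi\|)}$, which is at most $\mathfrak t(k-2,O(\|\varphi\|^2))$ for fixed $k$. When $k$ depends on the input, exhaustive search takes time bounded by a tower of exponentials of elementary height, so the problem is in Tower [11]. Finally, satisfiability for $\mathcal{FL}$ is Tower-hard [9], and $\mathcal{FL}\subseteq\mathcal{AF}$. ∎

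## 5 Conclusions

The construction shows where the height $k-2$ comes from. Tuples of lengths $k$ and $k-1$ need only be classified by the subformulas they satisfy, which costs one exponential. Each shorter length costs one more, because tuples of that length serve as overlaps when longer ones are merged. The count stops at length 2, because the elements of the new model are built from representatives of pairs and longer tuples, and the classes of single elements need not all be represented.

The argument does not cover the extension with equality treated in [3], since $h$ may send a pair of distinct elements to a pair of equal ones. Nor does it narrow the gap between Theorem 8 and the $\lfloor k/2\rfloor$-NExpTime lower bound inherited from [9].

## A Appendix for Section 2

*Proof of Lemma 1.* Let $s=8^k$, and orient each pair of the $s$ vertices independently and uniformly at random. For a fixed set of $k$ vertices, the probability that no vertex beats all its members is $(1-2^{-k})^{s-k}\le e^{-(4^k-1)}$. There are at most $s^k=2^{3k^2}$ such sets, and $4^k-1\ge3k^2$. So, with positive probability, every set of $k$ vertices, and hence every smaller set, is beaten by a common vertex. ∎
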